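\documentclass[11pt, letterpaper, oneside]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{indentfirst}
\usepackage{paralist}
\usepackage{framed}
\usepackage{booktabs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ep}[thm]{Example}
\newtheorem{constr}[thm]{Construction}

\newcommand{\RR}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\cL}{\mathcal L}
\newcommand{\dd}[1]{\frac{\partial}{\partial #1}}

\begin{document}

\title{A short proof of the conservation law\\ for homotopy co-momentum maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ryvkin, Wurzbacher and Zambon proved that a homotopy co-momentum map sends Lie algebra cycles to conserved quantities whenever the action preserves the Hamiltonian form. We give a short, self-contained proof of this result and of its local and global variants. All cases follow by substitution into one Leibniz rule, which takes three lines to derive from Cartan's identities. The same rule yields one construction on $\RR^3$ showing that every case is sharp.
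\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

On a symplectic manifold, the components of a momentum map are constants of motion for every invariant Hamiltonian. In multisymplectic geometry the symplectic form is replaced by a closed $(n{+}1)$-form $\omega$, the Hamiltonian by an $(n{-}1)$-form $H$, and the momentum map by a family of maps $f_k\colon\Lambda^k\g\to\Omega^{n-k}(M)$, called a homotopy co-momentum map \cite{CFRZ}. A form is locally, globally or strictly conserved if its Lie derivative along the Hamiltonian vector field $v_H$ is closed, exact or zero. The main result of Ryvkin, Wurzbacher and Zambon \cite{RWZ} carries the classical law over to this setting (see Prop.~\ref{prop:main} below).

\medskip
\noindent{\bf Proposition.} Suppose that $H$ is invariant under an action of $\g$ on $(M,\omega)$ with homotopy co-momentum map $(f)$. Then $v_H$ conserves $f_k(p)$ globally for each Lie algebra cycle $p\in\Lambda^k\g$.
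\medskip

Their full result also treats boundaries and weaker forms of invariance:
\begin{center}
\begin{tabular}{l|c|c|c}
\toprule
& $\cL_{v_x}H$ closed & $\cL_{v_x}H$ exact & $\cL_{v_x}H=0$\\
\hline
$p$ a cycle & local & local & global\\
$p$ a boundary & global & global & global\\
\bottomrule
\end{tabular}
\end{center}
Each hypothesis is imposed for all $x\in\g$, and each entry gives the type of conservation of $f_k(p)$. The form $\omega$ may be degenerate, and no entry can be improved. We prove all of this here. For related accounts and extensions see \cite{Herman}, \cite[\S 6.3]{RW} and \cite[Thm.~2.4.26]{Miti}.

In \cite{RWZ} the first two columns rest on lemmas about the commutators $[v_H,v_x]$. The last column rests on the extended Cartan formula, which is quoted from Madsen and Swann \cite[Lemma~3.4]{MS}. A second derivation of the table, in \cite[\S 2.5]{RWZ}, uses that formula together with Lie derivatives along multivector fields. Sharpness in the last column is shown on $\Lambda^2T^*SL_2(\RR)$, after a discussion of magnetic terms \cite[\S 3.4]{RWZ}.

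We let $\Lambda\g$ act on forms by $x\cdot\alpha=-\iota_{v_x}\alpha$. For an invariant form $\alpha$ one then has
\[
d(p\cdot\alpha)=\partial p\cdot\alpha+(-1)^k\,p\cdot d\alpha ,
\]
and the table follows by putting $\alpha=dH$ and $\alpha=H$. This shortens the argument in three ways.
\begin{compactenum}[(1)]
\item The general extended Cartan formula is not needed. Its proof in \cite{MS} expands the intrinsic formula for $d$ on auxiliary vector fields, and the proofs in \cite[Lemma~3.7]{Rogers} (for closed invariant forms) and \cite[Lemma~3.7]{Dj} collect terms in an induction. The rule above follows by moving two operators to the right, with no terms to cancel or regroup.
\item The commutator lemmas, the Lie derivative along multivector fields and the signs $-(-1)^{k(k+1)/2}$ play no role. The co-momentum equation is used once, on the given cycle.
\item Magnetic terms, cotangent lifts and the computation on $SL_2(\RR)$ are replaced by two linear vector fields on $\RR^3$.
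\end{compactenum}

What we offer is a shorter route, not a new identity. Up to signs, the Leibniz rule is the invariant case of the Madsen--Swann formula \cite[\S 3.2]{MS}, and it appears in dual form in \cite[Lemma~2.3]{FLZ}. Commuting $d$ past contractions is the classical technique that also drives the inductions in \cite{Rogers,Dj}. The reduction to a statement about contractions of $dH$ comes from \cite[Prop.~2.21 and \S 2.5]{RWZ}, which is the closest earlier argument.

The note is organized as follows. In \S\ref{sec:setup} we fix definitions. The entire proof is in \S\ref{subsec:leibniz} and \S\ref{subsec:proof}, and \S\ref{subsec:homol} interprets it homologically. The examples showing sharpness are in \S\ref{sec:examples}.

\section{Conserved quantities and co-momentum maps}\label{sec:setup}

This section recalls the notions of \cite{RWZ}, in a notation that absorbs the signs. Apart from $d^2=0$ and the anticommutativity of contractions, the proof uses only Cartan's identities
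\begin{equation}\label{eq:cartan}
\cL_u=d\,\iota_u+\iota_u d,\qquad \cL_u\iota_w=\iota_w\cL_u+\iota_{[u,w]}
\end{equation}
for vector fields $u,w$. Forms of negative degree are zero, so the only exact function is $0$.

\subsection{Hamiltonian forms and conservation}

\begin{defi}
A \emph{pre-$n$-plectic manifold} $(M,\omega)$ is a manifold with a closed $(n{+}1)$-form, $n\geq1$. A form $H\in\Omega^{n-1}(M)$ is \emph{Hamiltonian} if $\iota_{v_H}\omega=-dH$ for some vector field $v_H$. Any such $v_H$ is a \emph{Hamiltonian vector field} of $H$.
\end{defi}

\begin{framed}
\begin{defi}
A form $\alpha$ is \emph{locally}, \emph{globally} or \emph{strictly conserved} by $v_H$ according as $\cL_{v_H}\alpha$ is closed, exact or zero.
\end{defi}
\end{framed}

\subsection{Infinitesimal actions}

Let $\g\to\mathfrak X(M)$, $x\mapsto v_x$, be a Lie algebra homomorphism. We call a form $\alpha$ \emph{invariant} if $\cL_{v_x}\alpha=0$ for all $x\in\g$. Since contractions anticommute, the rule
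\[
x\cdot\alpha:=-\iota_{v_x}\alpha
\]
makes $\Omega(M)$ a left module over the exterior algebra $\Lambda\g$. We write products in $\Lambda\g$ by juxtaposition when convenient. The Lie algebra homology differential is
\begin{equation}\label{eq:boundary}
\partial(x_1\cdots x_k)=\sum_{i<j}(-1)^{i+j}\,[x_i,x_j]\,x_1\cdots\hat x_i\cdots\hat x_j\cdots x_k .
\end{equation}
Its kernel $Z_k(\g)$ and its image $B_k(\g)\subset Z_k(\g)$ in $\Lambda^k\g$ consist of the \emph{cycles} and the \emph{boundaries}.

\begin{defi}
A \emph{(homotopy) co-momentum map} $(f)$ for the action on $(M,\omega)$ consists of linear maps $f_k\colon\Lambda^k\g\to\Omega^{n-k}(M)$, $1\le k\le n$, such that
\begin{equation}\label{eq:comom}
df_k(p)+f_{k-1}(\partial p)=p\cdot\omega
\end{equation}
for $1\le k\le n+1$ and $p\in\Lambda^k\g$, where $f_0=f_{n+1}=0$.
\end{defi}

\begin{remark}
This is the definition of \cite[\S 2.1]{RWZ}, with the same maps $f_k$. For $p=x_1\cdots x_k$, reversing the order of the contractions gives
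$p\cdot\omega=(-1)^{k(k+1)/2}\iota_{v_{x_k}}\cdots\iota_{v_{x_1}}\omega$, which in their notation is $-\varsigma(k)\iota(v_p)\omega$.
\end{remark}

\begin{framed}
\begin{defi}
The action is \emph{locally}, \emph{globally} or \emph{strictly $H$-preserving} according as all the forms $\cL_{v_x}H$, $x\in\g$, are closed, exact or zero.
\end{defi}
\end{framed}

Each of these conditions implies the preceding ones. The first says that $dH$ is invariant, and the last that $H$ is invariant.

\section{Conserved quantities from a Leibniz rule}\label{sec:main}

We first compute $d(p\cdot\alpha)$ for invariant $\alpha$ and then read off the table.

\subsection{Contractions of invariant forms}\label{subsec:leibniz}

\begin{lemma}\label{lem:leibniz}
If $\alpha$ is invariant and $p\in\Lambda^k\g$, then
\[
d(p\cdot\alpha)=\partial p\cdot\alpha+(-1)^k\,p\cdot d\alpha .
\]
\end{lemma}

\begin{proof}
For $x,y\in\g$ and any form $\beta$, the identities \eqref{eq:cartan} read
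\[
d(x\cdot\beta)=-x\cdot d\beta-\cL_{v_x}\beta,\qquad
\cL_{v_x}(y\cdot\beta)=y\cdot\cL_{v_x}\beta+[x,y]\cdot\beta .
\]
By linearity we may take $p=x_1\cdots x_k$. Move $d$ to the right using the first identity. Then use the second to move each Lie derivative to the right, where it kills $\alpha$:
\begin{align*}
d(p\cdot\alpha)-(-1)^kp\cdot d\alpha
&=\sum_i(-1)^i\,x_1\cdots x_{i-1}\cdot\cL_{v_{x_i}}(x_{i+1}\cdots x_k\cdot\alpha)\\
&=\sum_{i<j}(-1)^i\,x_1\cdots\hat x_i\cdots x_{j-1}\,[x_i,x_j]\,x_{j+1}\cdots x_k\cdot\alpha\\
&=\partial p\cdot\alpha .
\end{align*}
The last step is \eqref{eq:boundary}, since the bracket has $j-2$ factors to its left.
\end{proof}

\subsection{Conserved quantities from $H$-preserving actions}\label{subsec:proof}

\begin{prop}\label{prop:main}
Let $(M,\omega)$ be pre-$n$-plectic, $H$ a Hamiltonian form and $v_H$ any Hamiltonian vector field of $H$. Let $(f)$ be a co-momentum map for a locally $H$-preserving action of $\g$, and let $p\in Z_k(\g)$ with $1\le k\le n$. Then:
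\begin{compactenum}[(i)]
\item $f_k(p)$ is locally conserved by $v_H$;
\item if $p\in B_k(\g)$, then $f_k(p)$ is globally conserved by $v_H$;
\item if the action is strictly $H$-preserving, then $f_k(p)$ is globally conserved by $v_H$.
\end{compactenum}
\end{prop}

\begin{proof}
As $\partial p=0$, Equation \eqref{eq:comom} gives $df_k(p)=p\cdot\omega$. Moving $\iota_{v_H}$ past the $k$ contractions, we get
\begin{equation}\label{eq:key}
\cL_{v_H}f_k(p)=d\,\iota_{v_H}f_k(p)+\iota_{v_H}(p\cdot\omega)
=d\,\iota_{v_H}f_k(p)-(-1)^k\,p\cdot dH .
\end{equation}
So it suffices to show that $p\cdot dH$ is closed in case (i) and exact in cases (ii) and (iii). Lemma \ref{lem:leibniz}, applied to $dH$ in the first two cases and to $H$ in the third, gives
\begin{compactenum}[(i)]
\item $d(p\cdot dH)=\partial p\cdot dH=0$;
\item $p\cdot dH=d(q\cdot dH)$, where $p=\partial q$;
\item $p\cdot dH=(-1)^k\,d(p\cdot H)$. \qedhere
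\end{compactenum}
\end{proof}

Part (i) gives the two entries ``local'' in the table, part (ii) gives the second row, and part (iii) gives the remaining entry, which is the Proposition of the introduction.

\begin{remark}
The proof uses neither the closedness of $\omega$ nor any bound on $\dim\g$. It applies to any primitive of $p\cdot\omega$ in place of $f_k(p)$, and hence to the weak moment maps of \cite{HermanThesis}.
\end{remark}

\begin{remark}
For $k=1$ we have $x\cdot dH=d\,\iota_{v_x}H-\cL_{v_x}H$. By \eqref{eq:key}, $f_1(x)$ is therefore globally conserved exactly when $\cL_{v_x}H$ is exact. This recovers \cite[Lemma~2.16]{RWZ}.
\end{remark}

\subsection{A homological reading}\label{subsec:homol}

Let $\Omega(M)^\g$ be the complex of invariant forms. By Lemma \ref{lem:leibniz}, the module structure induces a bilinear product
\[
H_k(\g)\times H^m\big(\Omega(M)^\g\big)\to H^{m-k}_{dR}(M),\qquad [p]\cdot[\alpha]=[p\cdot\alpha],
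\]
and \eqref{eq:key} becomes
\[
[\cL_{v_H}f_k(p)]=-(-1)^k\,[p]\cdot[dH].
\]
Up to sign, this is the class $A([p])$ of \cite[\S 2.5]{RWZ}. The two global statements in Proposition \ref{prop:main} thus say that a product vanishes when one of its factors does: $[p]=0$ in (ii), and $[dH]=0$ in the invariant complex in (iii).

\section{Examples}\label{sec:examples}

In this section we show that no entry of the table can be improved. Both examples come from one construction, an instance of the co-momentum map attached to an invariant primitive (cf.\ \cite[\S 8.1]{CFRZ}).

\begin{constr}
On $M=\RR^3$ with coordinates $(r,s,t)$, put
\[
\sigma=dr\wedge ds,\qquad \omega=dt\wedge\sigma,\qquad H=\tfrac12(s\,dr-r\,ds).
\]
Then $\omega$ is non-degenerate, $dH=-\sigma$ and $v_H=\dd t$. Let $\g$ be a Lie algebra of vector fields on the $(r,s)$-plane that preserve $\sigma$, acting on $M$ through the first two coordinates. The form $t\sigma$ is an invariant primitive of $\omega$. For $k=1,2$ define
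\[
f_k(p):=(-1)^k\,p\cdot(t\sigma).
\]
Lemma \ref{lem:leibniz} for $\alpha=t\sigma$, multiplied by $(-1)^k$, is Equation \eqref{eq:comom} for $k=1,2,3$. Hence $(f)$ is a co-momentum map. Since $p\cdot\sigma$ does not depend on $t$,
\[
\cL_{v_H}f_k(p)=(-1)^k\,p\cdot\sigma .
\]
\end{constr}

The first example is \cite[Example~2.15]{RWZ}, up to exact terms in $H$ and $f_1$.

\begin{ep}
Let $\g$ be spanned by $a=\dd r$ and $b=\dd s$. The forms $\cL_aH=-\frac12ds$ and $\cL_bH=\frac12dr$ are exact, so the action is globally $H$-preserving. The element $a\wedge b$ is a cycle, but $\cL_{v_H}f_2(a\wedge b)=-1$ is not exact. Thus neither entry ``local'' can be replaced by ``global''.
\end{ep}

\begin{ep}
Let $\g$ be spanned by $a=r\dd r-s\dd s$ and $b=r\dd s$. Then $\cL_aH=\cL_bH=0$, so the action is strictly $H$-preserving. Since $[a,b]=2b$, the element $b=\partial(\frac12\,b\wedge a)$ is a boundary. However, $\cL_{v_H}f_1(b)=\iota_b\sigma=-r\,dr\neq0$. This example satisfies the hypotheses of all six entries, so no entry can be replaced by ``strict''.
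\end{ep}

\end{document}
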